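\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Uniqueness of grim hyperplanes]{A short proof of the uniqueness of grim hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tasayco and Zhou proved that, for $n=2,3$, the grim hyperplane is the only nonplanar mean convex translating soliton in $\R^{n+1}$ whose weighted total extrinsic curvature grows at most quadratically. We give a short proof that uses neither stability theory nor any earlier classification theorem. One integration by parts shows that the tensor $A/H$ is parallel, and the Codazzi equation at a single point then determines the soliton. The same computation settles their question on translating solitons with nonnegative scalar curvature.
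\end{abstract}

\maketitle

\section{Introduction}

A family of hypersurfaces in $\R^{n+1}$ moves by mean curvature flow when its normal velocity equals its mean curvature vector. A closed hypersurface becomes singular at a finite time $T$. The singularity is of type I if $(T-t)|A|^2$ stays bounded, where $A$ is the second fundamental form, and of type II otherwise. Solutions that move by translation are the basic models for the second type.

Throughout, $\Phi:\Sigma^n\to\R^{n+1}$, $n\ge2$, is a smooth isometric immersion of a complete connected manifold, with unit normal $\nu$. We write $AX=\overline\nabla_X\nu$ and $H=\operatorname{tr}A$. The immersion is a {\it translating soliton} if
\[
H=-\langle w,\nu\rangle
\]
for a constant unit vector $w$. Equivalently, it is $f$-minimal for $f=-\langle\Phi,w\rangle$. The associated weighted Laplacian is $\Delta_f=\Delta+\nabla_{w^\top}$, where $w^\top$ is the tangential part of $w$.

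The simplest examples are the hyperplanes parallel to $w$. Next comes
\[
\G=\left\{(t,y,-\ln\cos t)\ :\ |t|<\tfrac\pi2,\ y\in\R^{n-1}\right\},
\]
with $w=(0,\dots,0,1)$. Any hypersurface congruent to $\G$ is called a {\it grim hyperplane}. For $0<\lambda<1$, the dilation $\lambda^{-1}\G$ is a soliton for every unit vector $w$ with $w_1=0$ and $w_{n+1}=\lambda$. These solitons and their congruent copies are the {\it tilted grim hyperplanes}.

Our purpose is to give a short proof of the following result.

\begin{theorem}[Tasayco--Zhou \cite{TZ}]\label{thm1}
For $n\in\{2,3\}$ and a nonplanar translating soliton $\Phi:\Sigma^n\to\R^{n+1}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ is a grim hyperplane.
\item[(b)] $H\ge0$ for one choice of $\nu$, and for some $C>0$ the geodesic balls $B_R$ about a fixed point satisfy
\begin{equation}\label{growth}
\int_{B_R}|A|^2e^{-f}\le CR^2\qquad\text{for all large }R.
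\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite{TZ} shows that $\Sigma$ is stable and obtains a positive Jacobi function from a weighted Fischer-Colbrie--Schoen theorem. It then applies a Liouville lemma twice to see that $|A|/H$ is constant. At that point it quotes a classification theorem of Mart\'{\i}n, Savas-Halilaj and Smoczyk \cite{MSS}, whose proof uses Lawson's theorem on parallel second fundamental forms, the nullity foliation, the de Rham decomposition and analytic continuation. Related results are due to Impera and Rimoldi \cite{IR}, for stable solitons on which the integral is finite, and to Guang \cite{G}, for stable solitons with growth $R^\alpha$, $\alpha<2$. See also Al\'{\i}as, de Lira and Rigoli \cite[Section 9]{ALR}, who treat bounded $|A|/H$ under a parabolicity condition.

We work with the tensor $A/H$ instead of its norm. Condition \eqref{growth} is exactly a quadratic $L^2$ bound for this tensor in the measure $H^2e^{-f}d\sigma$, and a linear cutoff shows that the tensor is parallel. The Codazzi equation at one point then gives $n-1$ constant tangent directions, and the equation of $\G$ can be read off. None of the tools listed above is needed. An elementary observation (Lemma \ref{lem1}) excludes two cases that are not discussed in \cite{TZ}. These are the tilted grim hyperplanes, on which $|A|/H$ is also constant, and the nonplanar solitons with $H\equiv0$, such as the product of a catenoid and a line.

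The individual ideas have precedents, and our contribution is the shorter route through them. Combining $|A|^2/H^2$ with the Codazzi equation goes back to Huisken \cite{H90} and is also used in \cite{MSS,ALR}. For self-shrinkers, the equation for $A/H$ and its integration against a cutoff are due to Colding, Ilmanen and Minicozzi \cite{CIM}; see also \cite[Section 1]{CM}. Our cutoff argument is that of Berestycki, Caffarelli and Nirenberg \cite{BCN}, in the form given by Ambrosio and Cabr\'e \cite{AC}. Parallel transport of $\ker A$ appears in \cite{IR}, as does the exclusion of $H\equiv0$ when the integral is finite.

Tasayco and Zhou also asked whether a translating soliton with scalar curvature $S\ge0$ must have $S>0$ unless it is a hyperplane or a grim hyperplane. Using a theorem of Huang and Wu \cite{HW}, they treated embedded solitons on which $H$ has a sign on each end. Tilted grim hyperplanes have $S\equiv0$, so they must be counted among the exceptions. With this understood, the answer is yes, without further hypotheses.

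\begin{theorem}\label{thm2}
Let $\Phi:\Sigma^n\to\R^{n+1}$, $n\ge2$, be a translating soliton with $S\ge0$. If $S$ vanishes at some point, then $\Sigma$ is a hyperplane or a possibly tilted grim hyperplane.
\end{theorem}

The case $H>0$ is in \cite{MSS}. What we add is the remark that $S\ge0$ forces $|\nabla H|\le|H|$, so that $H$ cannot change sign.

\section{Growth of the weighted extrinsic curvature}

This section estimates the quantity
\[
E(R)=\int_{B_R}|A|^2e^{-f}
\]
in two situations. A rigid motion of $\Sigma$ and $w$ multiplies $e^{-f}$ by a constant, and a change of center shifts the radii by a bounded amount. Neither affects the validity of \eqref{growth}.

\begin{prop}\label{prop1}
The grim hyperplane $\G$ has $H>0$, and $E(R)\le\pi\omega_{n-1}R^{n-1}$, where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop1}.}
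Take $\nu=(\sin t,0,\dots,0,-\cos t)$. Then $H=|A|=\cos t$, $e^{-f}=\sec t$ and $d\sigma=\sec t\,dt\,dy$. Hence $|A|^2e^{-f}d\sigma=dt\,dy$. A geodesic ball of radius $R$ centered at $(t_0,y_0)$ lies in $\{|t|<\pi/2,\ |y-y_0|\le R\}$, which gives the bound.
\qed

\begin{lemma}\label{lem1}
Let $\Sigma$ be a nonplanar translating soliton. If a constant vector $v$ is tangent to $\Sigma$ at every point and $\langle v,w\rangle>0$, then $E(R)$ grows at least exponentially.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem1}.}
The vector $v$ defines a field of constant length on the complete manifold $\Sigma$. Its flow $\varphi_t$ therefore exists for all $t$, and $\Phi\circ\varphi_t=\Phi+tv$. So for $t>0$ the map $\varphi_t$ is an isometry that preserves $|A|$, multiplies $e^{-f}$ by $e^{t\langle v,w\rangle}$, and moves each point a distance at most $t|v|$. Since $A\not\equiv0$, we can fix $R_0$ with $E(R_0)>0$. Then
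\[
E(R_0+t|v|)\ge\int_{\varphi_t(B_{R_0})}|A|^2e^{-f}=e^{t\langle v,w\rangle}E(R_0).
\]
\qed

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}

Besides the equations of Gauss and Codazzi, we use three textbook facts.
\begin{itemize}
\item Simons' identity: every hypersurface of $\R^{n+1}$ satisfies $\Delta A=\nabla^2H+HA^2-|A|^2A$ (see \cite[Lemma 2.1]{H84}).
\item The strong maximum principle: on a connected manifold, if $X$ is a smooth vector field and a smooth function $u$ with $\Delta u+\langle X,\nabla u\rangle\ge0$ attains its maximum, then $u$ is constant.
\item A local isometry from a complete connected manifold to a connected manifold is a covering map.
\end{itemize}

We first recall the standard soliton identities. Differentiating $H=-\langle w,\nu\rangle$ and $w^\top=w+H\nu$ gives
\begin{equation}\label{gradH}
\nabla H=-Aw^\top,\qquad\nabla_Xw^\top=HAX.
\end{equation}
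By the Codazzi equation, $\nabla^2H=-\nabla_{w^\top}A-HA^2$. Simons' identity and its trace thus become
\begin{equation}\label{simons}
\Delta_fA+|A|^2A=0,\qquad\Delta_fH+|A|^2H=0.
\end{equation}

Suppose that $H>0$, and put $\tau=A/H$. Substituting $A=H\tau$ in the first equation of \eqref{simons} and using the second, we get $H\Delta_f\tau+2\nabla_{\nabla H}\tau=0$. The inner product of this equation with $He^{-f}\tau$ can be written as
\begin{equation}\label{key}
\tfrac12\operatorname{div}\left(H^2e^{-f}\,\nabla|\tau|^2\right)=H^2e^{-f}\,|\nabla\tau|^2.
\end{equation}

\begin{lemma}\label{lem2}
On a translating soliton that satisfies $H>0$ and \eqref{growth}, the tensor $\tau$ is parallel.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem2}.}
Set $d\mu=H^2e^{-f}d\sigma$, so that $\int_{B_R}|\tau|^2d\mu=E(R)$. Let $\psi$ equal $1$ on $B_{R/2}$, vanish outside $B_R$, and be linear in the distance from the center in between. It is Lipschitz with $|\nabla\psi|\le2/R$, and it has compact support because $\Sigma$ is complete. Multiply \eqref{key} by $\psi^2$, integrate by parts, and apply the Cauchy--Schwarz inequality and \eqref{growth}. For large $R$ this gives
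\begin{equation}\label{cutoff}
\begin{split}
\int_\Sigma\psi^2|\nabla\tau|^2d\mu
&\le2\int_\Sigma\psi\,|\nabla\psi|\,|\tau|\,|\nabla\tau|\,d\mu\\
&\le4\sqrt C\left(\int_{\Sigma\setminus B_{R/2}}\psi^2|\nabla\tau|^2d\mu\right)^{1/2}.
\end{split}
\end{equation}
The last integral is at most the first, so the first is at most $16C$. Letting $R\to\infty$ shows that $\int_\Sigma|\nabla\tau|^2d\mu$ is finite. Consequently the last integral in \eqref{cutoff} tends to $0$ as $R\to\infty$, and \eqref{cutoff} yields $\nabla\tau\equiv0$.
\qed

\begin{lemma}\label{lem3}
Let $\Sigma$ be a translating soliton with $H>0$ and $\nabla\tau=0$. Then there is an $(n-1)$-dimensional subspace $V\subset\R^{n+1}$ tangent to $\Sigma$ at every point. Moreover, $\Sigma$ is congruent to $\lambda^{-1}\G$, where $\lambda\in(0,1]$ is the length of the projection of $w$ to $V^\perp$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem3}.}
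Since $\Delta_fH=-|A|^2H<0$, there is a point $p$ with $\nabla H(p)\ne0$. Let $V$ be the orthogonal complement of $\nabla H(p)$ in $T_p\Sigma$, and let $v\in V$. As $\nabla_XA=X(H)\,\tau$ for all $X$, the Codazzi equation at $p$ gives
\[
|\nabla H|^2\,\tau v=(\nabla_{\nabla H}A)v=(\nabla_vA)\nabla H=0.
\]
Let $v(s)$ be the parallel transport of $v$ along any curve $c$ starting at $p$. Because $\tau$ is parallel, $\tau v(s)=0$, and so $Av(s)=0$. The derivative of $v(s)$ in $\R^{n+1}$ is therefore $-\langle Av(s),c'(s)\rangle\nu=0$. Thus the constant vector $v$ is tangent to $\Sigma$ and lies in $\ker A$ at every point.

It follows that $\nu$ takes values in the plane $V^\perp$, and $\lambda>0$ because $\langle w,\nu\rangle\ne0$. Choose orthonormal coordinates in which $V=\{x_1=x_{n+1}=0\}$ and $w$ projects to $(0,\dots,0,\lambda)$ in $V^\perp$. Since $H>0$, there is a smooth function $\theta:\Sigma\to(-\frac\pi2,\frac\pi2)$ with
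\[
\nu=(\sin\theta,0,\dots,0,-\cos\theta),\qquad H=\lambda\cos\theta.
\]
Each tangent space is spanned by $V$ and $e=(\cos\theta,0,\dots,0,\sin\theta)$, and $AX=X(\theta)\,e$. Hence $\theta$ has zero derivative along $V$, as do $x_1$ and $x_{n+1}$. Taking the trace of $A$ gives $e(\theta)=H$. So
\[
e(\theta)=\lambda\cos\theta,\qquad e(x_1)=\cos\theta,\qquad e(x_{n+1})=\sin\theta.
\]
Therefore $\lambda x_1-\theta$ and $\lambda x_{n+1}+\ln\cos\theta$ are constant on $\Sigma$, and after a translation both vanish. Then $\Phi$ is a local isometry from $\Sigma$ into $\lambda^{-1}\G$. As $\Sigma$ is complete and $\G$ is simply connected, $\Phi$ is an isometry onto $\lambda^{-1}\G$.
\qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm1}.}
Proposition \ref{prop1} shows that (a) implies (b), since $n-1\le2$.

Assume (b). By \eqref{simons}, $\Delta_fH\le0$, so the strong maximum principle applied to $-H$ gives $H\equiv0$ or $H>0$. In the first case $w$ is everywhere tangent, and Lemma \ref{lem1} with $v=w$ contradicts \eqref{growth}. So $H>0$, and by Lemmas \ref{lem2} and \ref{lem3}, $\Sigma$ is congruent to $\lambda^{-1}\G$. The projection $v$ of $w$ to $V$ is everywhere tangent and has $\langle v,w\rangle=1-\lambda^2$. Lemma \ref{lem1} and \eqref{growth} now force $\lambda=1$.
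\qed

\begin{remark}
The proof that (b) implies (a) does not use the restriction on $n$. It also needs \eqref{growth} only along some sequence of radii tending to infinity.
\end{remark}

\noindent{\bf Proof of Theorem \ref{thm2}.}
The Gauss equation $S=H^2-|A|^2$ gives $|A|\le|H|$, and then \eqref{gradH} gives $|\nabla H|\le|H|$. By Gronwall's inequality along curves, $H$ vanishes either everywhere or nowhere. In the first case $A\equiv0$ and $\Sigma$ is a hyperplane.

In the second case, choose $\nu$ so that $H>0$. The function $|\tau|^2=1-S/H^2$ attains its maximum at a zero of $S$. By \eqref{key} and the strong maximum principle it is constant, and \eqref{key} then shows that $\nabla\tau=0$. Lemma \ref{lem3} completes the proof.
\qed

\end{document}
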